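# Limit-sure Winning in Team Games with ω-Regular Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of agents, each with a private source of randomness, plays a concurrent stochastic game against an adversary. Brice, Henzinger, Montaseri, Shafiee and Thejaswini proved that limit-sure reachability is NP-complete in this model. They left open parity objectives and partially shared randomness. We prove that limit-sure winning remains NP-complete for parity and even Rabin objectives, although it can require infinite memory. It is $\Pi_2^{\mathsf P}$-complete for Streett objectives and PSPACE-complete for Emerson–Lei objectives. The same classification holds for every fixed structure of shared randomness in which no source is common to the whole team. When the structure is part of the input, all these problems are NEXP-complete, and so is reachability. Every result also holds for almost-sure winning. As an application, model checking qualitative Individually Randomised ATL\* is 2EXPTIME-complete.

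## 1 Introduction

In a concurrent stochastic game, a team and an opponent choose actions simultaneously, and their choices determine the distribution of the next state. A team with a common source of randomness behaves like one player. A team whose members randomise separately is confined to product distributions, and the minimax theorem no longer applies.

The team wins *limit surely* if it can bring its winning probability arbitrarily close to 1. Brice et al. [6] showed that deciding this is NP-complete for reachability. Their proof starts from the sufficiency of memoryless strategies, and they list Büchi, co-Büchi and parity objectives as a direction for future work. For Büchi objectives, infinite memory is needed even by a team of one [11]. Private randomisation adds a further difficulty, which the following example shows.

**Example 1.1.** In every round, each of two robots crosses or hides. The opponent opens gate 1, opens gate 2, or keeps both shut. If gate $i$ is open and robot $i$ crosses, the play moves to an absorbing goal. If gate $i$ is open and robot $i$ hides, an alarm rings and the game resumes. If the gates are shut and both robots cross, they collide and the team loses. Otherwise nothing happens. The team must avoid collisions and ring the alarm only finitely often.

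With shared randomness, the team wins almost surely by sending one robot, chosen uniformly. With private randomness, crossing with probability $\epsilon/t$ in round $t$ does well against each constant opponent. Nevertheless, the value is 0. Fix $\lambda>0$. After $j$ alarms, the opponent keeps the gates shut until some robot crosses with probability at most $\lambda2^{-j-1}$, and then opens that robot's gate. An infinite wait causes a collision almost surely, and the goal is reached with probability at most $\lambda$.

**Our contributions.** We determine the complexity of limit-sure and almost-sure winning for the following objectives. Each entry is a completeness result and holds for both modes.

| Objective | Private randomness (Theorem 1) | Fixed sharing structure without a common source (Theorem 2) | Sharing structure in the input (Theorem 2) |
|---|---|---|---|
| Reachability | NP (known [5, 6, 10]) | NP | NEXP |
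| Büchi, co-Büchi, parity, Rabin | NP | NP | NEXP |
| Streett | $\Pi_2^{\mathsf P}$ | $\Pi_2^{\mathsf P}$ | NEXP |
| Emerson–Lei | PSPACE | PSPACE | NEXP |

For Rabin objectives, we also identify what replaces memoryless strategies: at each state, it suffices to count the transitions taken from that state (Corollary 3.8). Theorem 3 applies our results to model checking.

The proof has two parts. First, we study a parity condition on the successors of a single state. We decide it by a *local test*, which is in NP, and show that the side passing the test wins by counting outcomes. Second, we combine local tests using four inference rules that are symmetric in the two sides. For a Rabin objective, a winning derivation contains one test per winning state. In particular, we obtain the upper bound of [6] without Puiseux series, spanning forests or matroid intersection.

### Related work

**Team games.** The model is due to de Alfaro and Faella [10] and was developed in [5, 6] for reachability and safety. We take the description of mixed actions by ranks from [6], which builds on Asadi et al. [2]. Our Streett lower bound combines the clause gadget of [6, proof of the IRATL lower bound] with pairs of literals in the style of Emerson and Jutla [13].

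**Two-player games.** Qualitative concurrent parity games were solved through nested fixpoints of stacked predecessor operators [9, 11]. Our local tests play the role of those operators, and the use of summable risks comes from the same work. Our rules adapt the recursion of McNaughton and Zielonka [16, 20]. Chatterjee [8] explains that the turn-based recursion fails for concurrent games. We avoid this failure by keeping an ordered record of the removed states. Bordais, Bouyer and Le Roux [4] use one-state parity games to study positional optimality. Widely separated scales also appear in the discounted approach to parity [3, 12].

**Partially shared randomness.** Brice, Henzinger and Thejaswini [7] study sharing structures in one-shot games and prove NEXP-hardness of a threshold problem. We use two ideas from the theory of correlations in networks: finite sources suffice [19], and perfect agreement forces dependence on common sources only [14].

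## 2 Preliminaries

**Games.** A game has a finite state set $S$, an initial state $s_0$, a team $\Pi$ with finite action sets $A_p$, and an opponent with a finite action set $B$. We put $A=\prod_{p\in\Pi}A_p$. The transition function $\delta\colon S\times A\times B\to\Delta(S)$ is given by an explicit table of rationals, as in [6]. We write $\eta$ for its least positive entry. The two *sides* are the team $\mathsf T$ and the opponent $\mathsf O$, and $\bar P$ is the side other than $P$.

**Strategies.** A *move* is a product distribution $x=\prod_p x_p$ on $A$, and $\delta(s,x,b)=\sum_a x(a)\delta(s,a,b)$. A team strategy maps histories in $S^+$ to moves. An opponent strategy maps histories to distributions on $B$. Against a fixed team strategy, it is an average of deterministic strategies, so a single opponent is as general as several.

**Objectives.** An objective is a family $\mathcal F$ of nonempty subsets of $S$. The team wins the sets in $\mathcal F$ and the opponent wins the others. A play is won by the winner of the set $I$ of states that it visits infinitely often. We use the following presentations.

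- *Büchi* and *co-Büchi*: $I$ meets, respectively avoids, a given set.
- *Parity*: the largest priority of a state in $I$ is even.
- *Rabin*: for some given pair $(G_i,R_i)$, the set $I$ meets $G_i$ and avoids $R_i$.
- *Streett*: for every given pair $(G_i,R_i)$, if $I$ meets $G_i$ then it meets $R_i$.
- *Emerson–Lei*: $I$ satisfies a given Boolean formula with one variable per state.

Reachability, with absorbing targets, is both a Büchi and a co-Büchi objective. These are parity objectives, and parity translates to Rabin in polynomial time. Every ω-regular objective reduces to parity by a product with a deterministic automaton.

**Winning modes.** The *error* of a team strategy from $s$ is the supremum, over opponent strategies, of its losing probability. The *value* $\mathrm{val}(s)$ is 1 minus the infimum of the errors. A state is *limit-sure winning* if its value is 1, and *almost-sure winning* if some strategy has error 0. The limit-sure and almost-sure problems ask whether $s_0$ is winning. Since the team commits first, the opponent may base its action on the current move $x$, though not on the sampled profile.

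## 3 ω-Regular Objectives

We treat both modes together. Fix a mode and a set $Z\subseteq S$, which the team intends to avoid. In the limit-sure mode, every move is *admissible*. In the almost-sure mode, $x$ is admissible at $s$ if $\delta(s,x,b)(Z)=0$ for all $b$. Admissibility depends only on the support of $x$.

### 3.1 Local Tests

A *context* is a list $\Gamma=(U_1,P_1)\cdots(U_d,P_d)$ of pairwise disjoint sets of states, called *blocks*, where $U_i$ is *owned* by the side $P_i$. Its *remainder* is $S\setminus\bigcup_iU_i$. A finite or infinite sequence of states is *$P$-good for $\Gamma$* if it visits no block infinitely often, or if the first block of $\Gamma$ that it visits infinitely often is owned by $P$.

We always delete empty blocks and merge adjacent blocks with the same owner. This does not affect goodness, and it ensures $d\le|S|$. Two facts follow from the definition.

- **(G1)** A sequence that is $P$-good for a concatenation $\Gamma\Gamma'$ is $P$-good for $\Gamma$.
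- **(G2)** An interleaving of finitely many sequences that are $P$-good for $\Gamma$ is $P$-good for $\Gamma$.

For (G2), the first block visited infinitely often by the interleaving is also the first such block for one of the sequences.

#### 3.1.1 Ranks

A *test* is a pair $(s,\Gamma)$, where $s$ is a state and $\Gamma$ has empty remainder. Fix a test. For $k\in\mathbb R^d$ and $t\in U_i$, put $k(t)=k_i$. We think of a transition to $t$ as paying $2^{-k(t)}$ to the owner of $t$. The expected payment to $P$ is
$$m_P(k,x,b)=\sum_{t\text{ owned by }P}2^{-k(t)}\,\delta(s,x,b)(t).$$
The *ranks* of a move $x$ are $r_{p,a_p}=-\log_2x_p(a_p)\in[0,\infty]$. We put $r(a)=\sum_pr_{p,a_p}$ and
$$\rho_P(k,x,b)=\min\{k(t)+r(a) : a\in A,\ t\text{ owned by }P,\ \delta(s,a,b)(t)>0\},$$
with $\min\emptyset=\infty$. We call $k$ *feasible* if some admissible move $x$ satisfies $\rho_{\mathsf T}(k,x,b)\le\rho_{\mathsf O}(k,x,b)$ for all $b\in B$.

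**Lemma 3.1.** *Let $C=|A|/\eta$. If $k$ is feasible, some admissible $x$ satisfies $m_{\mathsf O}\le Cm_{\mathsf T}$ for every $b$. Otherwise, for every admissible $x$, some $b$ satisfies $m_{\mathsf T}\le Cm_{\mathsf O}$.*

*Proof.* Since $x(a)=2^{-r(a)}$, we have $\eta\,2^{-\rho_P}\le m_P\le|A|\,2^{-\rho_P}$. Thus $\rho_P\le\rho_{\bar P}$ implies $m_{\bar P}\le Cm_P$. ∎

Feasibility depends on more than the order of the $k_i$. In Example 1.1, take the blocks collision, goal, alarm and initial state, owned by $\mathsf O,\mathsf T,\mathsf O,\mathsf T$. Let $e_i$ be the rank of crossing minus the rank of hiding for robot $i$, and let $k$ be increasing. Open gates require $e_i\le k_3-k_2$. Shut gates require $\max(e_1,e_2,e_1+e_2)\ge k_4-k_1$. Hence $k$ is feasible exactly when $k_4-k_1\le2(k_3-k_2)$. We show next that such dependence disappears when the $k_i$ grow fast enough.

#### 3.1.2 Separated scales

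Let $N=\sum_p|A_p|$ and $L=(N+1)!+1$. We call $k$ *separated* if $k_1>0$ and $k_{i+1}\ge Lk_i$ for all $i<d$.

**Lemma 3.2.** *Either all separated vectors are feasible or none is. Deciding whether they are feasible is in NP.*

*Proof.* A *pattern* consists of an admissible support $Y=\prod_pY_p$ and, for each $b$, a profile $a^b\in Y$ and a state $t^b$ owned by $\mathsf T$ with $\delta(s,a^b,b)(t^b)>0$. Its system has real unknowns $r_{p,a_p}$, for $a_p\in Y_p$, and the inequalities
$$r(a^b)-r(a)\le k(t)-k(t^b) \tag{1}$$
for all $b\in B$, $a\in Y$ and $t$ owned by $\mathsf O$ with $\delta(s,a,b)(t)>0$.

The vector $k$ is feasible if and only if the system of some pattern is solvable. Indeed, suppose $x$ witnesses feasibility. Every state has an owner, so $\rho_{\mathsf T}=\min(\rho_{\mathsf T},\rho_{\mathsf O})$ is finite. We take the support of $x$ and pairs $(a^b,t^b)$ attaining $\rho_{\mathsf T}$. Conversely, given a solution, let $x_p(a_p)$ be proportional to $2^{-r_{p,a_p}}$ on $Y_p$. Normalising adds one constant to the ranks of each player, and these constants cancel in (1).

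Write (1) as $Mr\le M'k$. Both matrices have entries in $\{-1,0,1\}$, and $M$ has at most $N$ columns. By Farkas' lemma, the system is solvable if and only if $y^\top M'k\ge0$ for every extreme ray $y$ of the cone $\{y\ge0:y^\top M=0\}$. The rows of $M$ in the support of an extreme ray have a one-dimensional space of linear dependencies. Hence there are at most $N+1$ of them. By Cramer's rule, we may scale $y$ so that its nonzero entries are absolute values of minors of $M$, which are integers at most $N!$.

Solvability is therefore determined by the signs of finitely many forms $\sum_ic_ik_i$ with integer coefficients $|c_i|\le(N+1)!=L-1$. If $k$ is separated, then
$$\Bigl|\sum_{i<j}c_ik_i\Bigr|\le(L-1)\,k_j\sum_{i=1}^{j-1}L^{-i}<k_j .$$
So each nonzero form has the sign of its last nonzero coefficient, whichever separated vector we use. This proves the first claim.

For the second claim, take $k=(L,L^2,\dots,L^d)$, which has polynomially many bits. We guess a pattern and solve (1) by linear programming. ∎

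We say that the team *passes* the test if the separated vectors are feasible. Otherwise, the opponent passes it.

#### 3.1.3 Counting controllers

A *controller* for the team proposes admissible moves at $s$. A controller for the opponent answers admissible moves with actions. We use a controller in some of the rounds of a larger random process. Whether it is used in a round, and what the other side plays, may depend arbitrarily on the past. The *outcome* of such a round is drawn from $\delta(s,x,b)$.

**Lemma 3.3.** *Suppose $P$ passes $(s,\Gamma)$, and let $\ell\in\mathbb N$. Then $P$ has a controller, depending only on the number of times each outcome has occurred, with the following guarantees in every such process.*

1. *Almost surely, its sequence of outcomes is $P$-good for $\Gamma$.*
2. *If $\bar P$ owns $U_1$, the probability that some outcome lies in $U_1$ is at most $Cd\,2^{L-\ell}$.*

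*Proof.* If $P$ owns $U_i$, let $n_i$ be $\ell$ plus the number of earlier outcomes in $U_i$. Otherwise, let $n_i=0$. Put
$$k_i=L^{\,i+n_1+\dots+n_i}.$$
This vector is always separated. By Lemma 3.1, the controller can play so that $m_{\bar P}\le Cm_P$ for the current $k$. We fix such choices in advance.

Let $W_P$ and $W_{\bar P}$ be the total payments to the two sides over all rounds in which the controller is used. An outcome in a block $U_i$ owned by $P$ pays $2^{-k_i}\le2^{-n_i-1}$ and then increases $n_i$. Hence $W_P\le d\,2^{-\ell}$ always. Summing the conditional expectations over all rounds gives
$$\mathbb E[W_{\bar P}]\le C\,\mathbb E[W_P]\le Cd\,2^{-\ell}.$$
In particular, $W_{\bar P}$ is finite almost surely.

Suppose that $U_i$ is the first block visited infinitely often and that $\bar P$ owns it. Then $n_1,\dots,n_i$ are eventually constant, and so is $k_i$. The side $\bar P$ receives the same positive payment infinitely often, so $W_{\bar P}=\infty$. This proves the first guarantee.

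If $\bar P$ owns $U_1$, each outcome in $U_1$ pays it $2^{-L}$. Markov's inequality gives the second guarantee. ∎

### 3.2 Derivations

Let $V\subseteq S$ be nonempty. A *core* of $V$ is a nonempty family $\mathcal K$ of nonempty subsets of $V$ such that every subset of $V$ meeting all members of $\mathcal K$ has the same winner as $V$. The family of all singletons of $V$ is always a core. We fix one core $\mathcal K(V)$ for each $V$. The results of Sections 3.2 and 3.3 hold for any such choice.

The judgement $P\vdash\Gamma$ is defined by the following rules, where $V$ is the remainder of $\Gamma$. We write $\vdash_Z$ when we need to display $Z$.

- **Empty.** If $V=\emptyset$, then $P\vdash\Gamma$.
- **Exit.** If $V=\{s\}$ and $P$ passes $(s,\Gamma(\{s\},\bar P))$, then $P\vdash\Gamma$.
- **Split.** If $\emptyset\ne D\subsetneq V$, $P\vdash\Gamma(V\setminus D,\bar P)$ and $P\vdash\Gamma(D,P)$, then $P\vdash\Gamma$.
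- **Cycle.** Suppose $V\neq\emptyset$ is won by $P$. Suppose that for every $K\in\mathcal K(V)$, we have $P\vdash\Gamma(K,P)$ and $P$ passes $(s,\Gamma(V,P))$ for all $s\in K$. Then $P\vdash\Gamma$.

Informally, $P\vdash\Gamma$ says that $P$ wins if the play stays in $V$, and controls the exits if the play keeps leaving $V$.

A *$P$-dominion* in $\Gamma$ is a nonempty set $D\subseteq V$ with $P\vdash\Gamma(V\setminus D,\bar P)$. Merging adjacent blocks gives the following fact.

- **(D)** For $U\subseteq V$, a $P$-dominion in $\Gamma(U,\bar P)$ is a $P$-dominion in $\Gamma$.

**Lemma 3.4.** *For every context $\Gamma$ and side $P$, either $P\vdash\Gamma$ or there is a $\bar P$-dominion in $\Gamma$.*

*Proof.* We use induction on the size of the remainder $V$. The rule Empty covers $V=\emptyset$.

*Case 1: $P$ wins $V$.* If all premises of Cycle hold, then $P\vdash\Gamma$. If $\bar P$ passes a test $(s,\Gamma(V,P))$ with $s\in V$, then Exit gives $\bar P\vdash\Gamma(V\setminus\{s\},P)$. Thus $\{s\}$ is a $\bar P$-dominion. If a premise $P\vdash\Gamma(K,P)$ fails, induction gives a $\bar P$-dominion in $\Gamma(K,P)$, and (D) applies.

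*Case 2: $\bar P$ wins $V$.* We apply Case 1 to $\bar P$. If $\bar P\vdash\Gamma$, then $V$ is a $\bar P$-dominion. Otherwise, there is a $P$-dominion $D$. If $D=V$, then $P\vdash\Gamma$. If $D\ne V$, we apply induction to $\Gamma(D,P)$. Either $P\vdash\Gamma(D,P)$, and Split gives $P\vdash\Gamma$, or we obtain a $\bar P$-dominion, and (D) applies. ∎

We next explain how to execute a derivation. A *step* is a pair $(s,t)$ with *source* $s\in V$ and *target* $t\in S$. An infinite sequence of steps is *eventually connected* if, from some point on, each target is the source of the next step. A *scheduler* reads the earlier steps and the next source $s$, and assigns the next step to a test at $s$ in the derivation. Different occurrences of a test are treated as different tests.

**Lemma 3.5.** *Every derivation of $P\vdash\Gamma$ has a scheduler with the following property. Consider a sequence of steps such that, for each test $(s,\Gamma')$, the targets of the steps assigned to it are $P$-good for $\Gamma'$. Then:*

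- *(a) the sequence of all targets is $P$-good for $\Gamma$;*
- *(b) if the steps are eventually connected, their sequence of sources is won by $P$.*

*Proof.* Every context in the derivation extends $\Gamma$. Thus (a) holds for any scheduler, by (G1) and (G2). We construct the scheduler and prove (b) by induction on the derivation. For Empty, there are no steps.

*Exit.* All steps are assigned to the only test. If they are eventually connected, almost all targets equal $s$. This is not $P$-good for $\Gamma(\{s\},\bar P)$, so (b) holds vacuously.

*Split.* Steps with source in $D$ go to the scheduler of the first premise, and the others go to that of the second. Each of these schedulers sees only its own steps. Suppose the steps are eventually connected. Then almost all targets lie in $V$, so no block of $\Gamma$ is visited infinitely often. By (a) for the first premise, only finitely many steps go from $D$ to $V\setminus D$. Hence the sources eventually stay in $D$ or eventually stay in $V\setminus D$. From then on, one scheduler receives all steps, and its property (b) applies.

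*Cycle.* We keep a pointer that runs cyclically through $\mathcal K(V)$. Suppose it points to $K$. If the source $s$ lies in $K$, we assign the step to $(s,\Gamma(V,P))$ and advance the pointer. Otherwise, we pass the step to the scheduler of $P\vdash\Gamma(K,P)$. If the pointer advances infinitely often, the set of recurring sources is a subset of $V$ that meets every member of the core. It is therefore won by $P$. Otherwise, one scheduler eventually receives all steps, and its property (b) applies. ∎

To *execute* a derivation with parameter $\ell$, we attach a controller from Lemma 3.3 to each test. In each round, we use the controller selected by the scheduler. There are finitely many tests, so (a) and (b) hold almost surely.

### 3.3 From Derivations to Winning

Below, "winning" refers to the team and the fixed mode.

**Lemma 3.6.** *Suppose no state of $Z$ is winning. If $D$ is an $\mathsf O$-dominion in the context $(Z,\mathsf O)$ with respect to $\vdash_Z$, then no state of $D$ is winning.*

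*Proof.* Suppose $s^*\in D$ is winning. We consider a process made of *episodes*. Each episode starts at $s^*$ and ends when a target lies outside $D$, after which the next episode starts. Throughout the process, the opponent executes a derivation of
$$\mathsf O\vdash_Z(Z,\mathsf O)(S\setminus(Z\cup D),\mathsf T),$$
without resetting its scheduler or its counters. The team starts a fresh strategy in each episode. Given the earlier episodes, the opponent's behaviour within an episode is a deterministic strategy of the original game.

An episode *fails* if it ends in $Z$, or if it lasts forever and is won by the opponent. Provided that the team uses admissible moves, some episode fails almost surely. Indeed, if there are infinitely many episodes, (a) shows that infinitely many end in $Z$. If there are finitely many, (b) shows that the last one fails. We now choose team strategies that contradict this.

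*Limit-sure mode.* Choose $\gamma\in(0,1)$ with $\mathrm{val}(z)<1-\gamma$ for all $z\in Z$. In episode $j\ge1$, the team uses a strategy with error at most $\gamma2^{-j-1}$ from $s^*$. In the original game, once the play enters $Z$, the opponent can continue so as to win with probability at least $\gamma$. Hence episode $j$ fails with conditional probability at most $2^{-j-1}$. The probability that some episode fails is at most $1/2$, a contradiction.

*Almost-sure mode.* In every episode, the team uses a strategy $\sigma$ with error 0 from $s^*$. Consider a history that has positive probability under $\sigma$ and some opponent strategy. The continuation of $\sigma$ after it has error 0, so it does not end in $Z$. The same holds for each of its possible one-step extensions. Thus the move of $\sigma$ at this history is admissible. Each episode fails with probability 0, again a contradiction. ∎

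**Proposition 3.7.** *In either mode, the following are equivalent.*

1. *The state $s_0$ is winning.*
2. *There is a set $Z\subseteq S\setminus\{s_0\}$ with $\mathsf T\vdash_Z(Z,\mathsf O)$.*
3. *There is no chain $\emptyset=Z_0\subsetneq\dots\subsetneq Z_m$ with $s_0\in Z_m$ and $\mathsf O\vdash_{Z_j}(Z_j,\mathsf O)(S\setminus Z_{j+1},\mathsf T)$ for all $j<m$.*

*Proof.* (1)⇒(3). By Lemma 3.6 and induction, no set in such a chain contains a winning state.

(3)⇒(2). Start with $Z_0=\emptyset$. While $\mathsf T\vdash_{Z_j}(Z_j,\mathsf O)$ fails, Lemma 3.4 gives an $\mathsf O$-dominion $D$, and we put $Z_{j+1}=Z_j\cup D$. This stops after at most $|S|$ rounds. By (3), the last set does not contain $s_0$.

(2)⇒(1). The team executes the derivation until the play enters $Z$. The scheduler and the counters are functions of the state history, so this is a team strategy. By (b), almost every play that avoids $Z$ is won. In the almost-sure mode, admissibility keeps the play out of $Z$. In the limit-sure mode, if $Z\ne\emptyset$, the first block of every test contains $Z$ and is owned by $\mathsf O$. By Lemma 3.3, a derivation with $q$ tests leads to $Z$ with probability at most $qC|S|2^{L-\ell}$. This tends to 0 as $\ell$ grows. ∎

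### 3.4 The Complexity Bounds

Suppose the sets won by $P$ are given by Rabin pairs. For each $V$ won by $P$, choose a pair such that $V$ meets $G_i$ and avoids $R_i$. Then $\mathcal K(V)=\{V\cap G_i\}$ is a core. With these cores, induction on the rules shows that a derivation for $P$ contains **exactly one test at each state of the remainder**. It therefore has $O(|S|)$ nodes. Together with Lemma 3.3 and the proof of Proposition 3.7, this gives the following.

**Corollary 3.8.** *For Rabin objectives, in both modes, it suffices to use team strategies whose move at a state $s$ depends only on how often each transition out of $s$ has been taken.*

**Theorem 1.** *For teams without shared randomness, the limit-sure and almost-sure problems are*

1. *NP-complete for Büchi, co-Büchi, parity and Rabin objectives;*
2. *$\Pi_2^{\mathsf P}$-complete for Streett objectives;*
3. *PSPACE-complete for Emerson–Lei objectives.*

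*The lower bounds hold for teams of two players.*

*Proof.* **Upper bounds.** For a Rabin objective, we guess a set $Z$ and a derivation as in Proposition 3.7(2). We also guess one pattern per test and check it as in Lemma 3.2. This takes nondeterministic polynomial time.

For a Streett objective, the opponent has a Rabin objective. To show that $s_0$ is not winning, we guess a chain as in Proposition 3.7(3), together with its derivations. The guess has polynomial size. That the opponent passes all its tests is a coNP condition. Thus the complement of the problem is in $\Sigma_2^{\mathsf P}$.

For an Emerson–Lei objective, we use the cores of singletons. We enumerate $Z$ and search recursively for a derivation, trying all rules and all sets $D$. The remainder shrinks at each call, and each test is in NP. This takes polynomial space.

**Streett lower bound.** Consider a formula $\forall\bar y\,\exists\bar z\,\varphi$, where $\varphi$ is in 3-CNF with $m\ge2$ clauses. The states are $s_0$, $\mathsf{ok}$, an absorbing state $\mathsf{fail}$, and states $\mathsf{claim}_l$ and $\mathsf{say}_l$ for each literal $l$ over $\bar y$.

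At $s_0$, each of two team players names a clause and a position in it. The opponent names an ordered pair of clauses.

- If the team's pair of clauses differs from the opponent's, the play stays at $s_0$.
- Otherwise, if the players name different positions of one clause, or complementary literals, the play moves to $\mathsf{fail}$.
- Otherwise, let $l$ be the first player's literal. The play moves to $\mathsf{claim}_l$ if $l$ is over $\bar y$, and to $\mathsf{ok}$ if not.

At $\mathsf{claim}_l$, the opponent chooses between $\mathsf{say}_l$ and $\mathsf{say}_{\neg l}$. These states and $\mathsf{ok}$ return to $s_0$. The Streett pairs are $(\{\mathsf{claim}_l\},\{\mathsf{say}_l\})$ for all $l$, and $(S,H)$, where $H$ consists of $\mathsf{ok}$ and the claim states.

Suppose the formula is true. For each assignment $\beta$ of $\bar y$, fix a satisfying extension and a true position in each clause. The team maintains an assignment $\beta$, in which it makes $l$ true at each visit to $\mathsf{say}_l$. Each player names a uniformly random clause and its position for the current $\beta$. The play never enters $\mathsf{fail}$, and it visits $H$ infinitely often almost surely. If $\mathsf{say}_l$ occurs only finitely often, any sufficiently late claim of $l$ is answered by $\mathsf{say}_{\neg l}$. After that, $l$ remains false and is never claimed again. Thus the team wins almost surely.

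Suppose some $\beta$ has no satisfying extension. The opponent answers all claims according to $\beta$. Consider a move of the team at $s_0$. If a player gives some clause probability 0, the opponent names that clause for this player, and the play stays at $s_0$. Otherwise, select a most likely position for each player and each clause. Since $\beta$ has no satisfying extension, one of the following holds:

- the two selections differ on some clause;
- they agree, and contain complementary literals;
- they agree, and contain a literal over $\bar y$ that is false under $\beta$.

The opponent names the corresponding pair of clauses. Conditional on leaving $s_0$, the play then enters $\mathsf{fail}$ or a false claim with probability at least $1/9$. A play that leaves $s_0$ finitely often violates $(S,H)$. Almost every other play contains infinitely many false claims and violates another pair. Hence the value is 0.

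**Other lower bounds.** Take $\bar y$ empty and make $\mathsf{ok}$ an absorbing target. The team then wins almost surely if $\varphi$ is satisfiable, and has value at most $8/9$ otherwise. This recovers the NP-hardness of reachability [5, 10] and gives the lower bound in (1).

For (3), turn-based deterministic Emerson–Lei games are PSPACE-hard [15]. In these games, one side has a deterministic strategy that wins every play, so both modes coincide with ordinary winning. ∎

## 4 Partially Shared Randomness

Following [7], a *sharing structure* $\mathcal D$ is a finite set of *dice*, each seen by a specified set of team players. We assume that every player has a private die. In each round, the dice are rolled afresh, independently and uniformly in $[0,1]$. The opponent sees none of them. A player's action is a measurable function of the state history and the current rolls that the player sees. A *move* is now any distribution on $A$ obtained in this way.

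If some die is seen by the whole team, we have a two-player game. The next theorem covers all other structures.

**Theorem 2.** *The following hold in both modes.*

1. *For every fixed sharing structure in which no die is seen by the whole team, the classification of Theorem 1 holds, and reachability is NP-complete.*
2. *If the sharing structure is part of the input, the problem is NEXP-complete for reachability and for each class of objectives in Theorem 1.*

### 4.1 Upper Bounds

Every move can be generated by biased dice with $|A|$ faces [19]. We recall the argument. A move is the average of its conditional distributions given one die, and therefore lies in their convex hull. By Carathéodory's theorem, it is a convex combination of at most $|A|$ of them. We replace that die accordingly, and repeat for the other dice.

A move is thus represented by a product distribution on rolls $\omega\in\{1,\dots,|A|\}^{\mathcal D}$ and a tuple $f$ of response functions, one per player. In Section 3.1, we now assign ranks to the faces of the dice. We replace profiles $a$ by rolls $\omega$, and $\delta(s,a,b)$ by $\delta(s,f(\omega),b)$. Feasibility quantifies over $f$ as well, and $f$ becomes part of a pattern. The proofs of Lemmas 3.1–3.3 apply with
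$$N=|A||\mathcal D|,\qquad C=|A|^{|\mathcal D|}/\eta,$$
except that patterns and their systems now have size polynomial in the input and $|A|^{|\mathcal D|}$. The opponent's controller uses any fixed representation of the team's move. Sections 3.2 and 3.3 do not depend on the form of the moves.

For fixed $\mathcal D$, tests remain in NP, so the upper bounds of Theorem 1 persist. For arbitrary $\mathcal D$, we use the cores of singletons. A derivation then has depth at most $|S|+1$ and branching at most $\max(2,|S|)$. We guess it with all its patterns and verify it in exponential time. This gives membership in NEXP.

### 4.2 Hardness for a Fixed Structure

Let $J$ be a minimal set of players with no common die. Because of the private dice, $|J|\ge2$. Fix $j\in J$, and put $J'=J\setminus\{j\}$ and $h=|J'|$. The players of $J'$ have a common die, and $j$ sees none of their common dice.

Let $\mathcal G$ be a game for two privately randomising players. We build a game $\mathcal G'$ in which $j$ acts as the second player, and every member of $J'$ announces an action for the first. The other team players have one action. If $J'$ is not unanimous at a nonabsorbing state, the play moves to a new losing sink $\bot$. Each of our classes of objectives allows such a sink. Every strategy in $\mathcal G$ can be copied in $\mathcal G'$.

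Conversely, consider a move of $\mathcal G'$ under which $J'$ disagrees with probability $\theta$. Take a random roll $\omega^0$. For $i=1,\dots,h$, obtain $\omega^i$ from $\omega^{i-1}$ by rerolling the dice that the $i$-th member of $J'$ does not see. Each $\omega^i$ has the original distribution. So, with probability at least $1-(h+1)\theta$, the group is unanimous on all these rolls. In that case its answers on $\omega^0$ and $\omega^h$ coincide, since its $i$-th member cannot distinguish $\omega^{i-1}$ from $\omega^i$.

The roll $\omega^h$ keeps the common dice of $J'$ and has fresh values elsewhere. By averaging, we can fix these fresh values. We obtain a function $g$ of the common dice such that all of $J'$ announces $g$ with probability at least $1-(h+1)\theta$. Since $g$ is independent of the action of $j$, these two actions form a move of $\mathcal G$.

Given a strategy with error $\lambda$ in $\mathcal G'$, we make this replacement at every history. Fix an opponent strategy and couple the two plays until they separate. At each history, the probability of separating is at most $h+1$ times the probability of entering $\bot$. Hence the plays separate with probability at most $(h+1)\lambda$, and the new strategy has error at most $(h+2)\lambda$. The two games therefore have the same answer in each mode. The lower bounds of Theorem 1 transfer, which proves Theorem 2(1).

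### 4.3 Hardness for an Arbitrary Structure

We reduce from 3-colourability of a graph on $\{0,1\}^n$ whose edge relation is given by a circuit. This problem is NEXP-complete [17]. The transition table is explicit, so the construction uses only $O(\log n)$ players.

**Constraints.** Each vertex $u$ has two *codes* in $\{0,1\}^{n+1}$, namely $0u$ and its bitwise complement. We build a circuit of fan-in two whose inputs are two codes $\alpha,\alpha'$ and two colours $\chi,\chi'\in\{0,1\}^2$. It has three distinguished gates.

- For $\beta\in\{0,1\}$, the gate $z_\beta$ says that all $2n+2$ code bits equal $\beta$.
- The gate $\mathsf{valid}$ says that neither colour is $00$, that equal vertices have equal colours, and that adjacent vertices have different colours.

The *variables* are the input bits and the gates. Each gate gives a *constraint* on at most six variables: the gate, its arguments, $z_0$, $z_1$ and $\mathsf{valid}$. The constraint requires that the gate be computed correctly and that $\mathsf{valid}=1$. Every variable occurs in a constraint.

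**The game.** There is one *data die* for each code bit. The team consists of two groups. Each group has an *index die*, seen by exactly its members, which are the following.

- A *caller* sees no data die and announces a constraint.
- A *leader* sees all data dice and announces six bits.
- Two *witnesses* see the dice of $\alpha$ and of $\alpha'$, respectively. They are *responsible* for the bits of $\chi$ and of $\chi'$, respectively.
- We number the code bits in binary. For each digit position and each digit value, a further witness sees the dice of the code bits whose number has that digit, and is responsible for these bits.

Witnesses also announce six bits. Announced bits are read as values of the variables of the constraint called in the same group. We make three checks. Each leader must satisfy the called constraint. Each witness must agree with its leader on the variables for which it is responsible. The two leaders must agree on common variables.

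The game has an initial state, an absorbing goal and a losing sink. The opponent chooses two constraints $c_1,c_2$ and a bit $\beta$. If a check fails, the play moves to the sink. Otherwise, if the calls are $c_1,c_2$ and the leaders announce $z_\beta=1$, it moves to the goal. In all other cases, it stays. Apart from the two callers, there are $O(\log n)$ players with 64 actions each, so the table has polynomial size.

**A colouring gives almost-sure winning.** The data dice choose uniform code bits, and the index dice choose uniform constraints. The colouring determines $\chi$ and $\chi'$. The leaders announce the true values, as do the witnesses on their own variables. No check fails, and every round reaches the goal with probability bounded away from 0.

**Limit-sure winning gives a colouring.** We represent moves by finite dice, with $F=|A|^{|\mathcal D|}$ rolls in total. For a move, let $\theta$ be the probability that a check fails. Suppose the opponent could answer every move so that the goal has probability at most $F\theta$. The value would then be at most $F/(F+1)$. Hence there is a move such that, for each opponent action, some roll of probability greater than $\theta$ leads to the goal. Fix this move. Every roll of probability greater than $\theta$ passes all checks.

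Write a roll as $(\omega_1,\omega_2,w)$, where $w$ lists the data dice and $\omega_g$ lists the index and private dice of group $g$. The call of group $g$ depends only on $\omega_g$. For each constraint $c$, let $\omega_g(c)$ be a most likely value of $\omega_g$ that calls $c$. Let $\pi_g=\min_c\Pr(\omega_g(c))$, attained at $c_g^*$. We call $w$ *heavy* if $\pi_1\pi_2\Pr(w)>\theta$.

If $w$ is heavy, then $(\omega_1(c),\omega_2(c'),w)$ passes all checks for all $c,c'$. The leaders' announcements on these rolls therefore define a single value $v(w)$ for each variable $v$. These values satisfy all constraints. We need two more properties.

*First, for each $\beta$ there is a heavy $w^\beta$ at which all code bits equal $\beta$.* Take a roll $(\omega_1,\omega_2,w^\beta)$ of probability greater than $\theta$ that reaches the goal against $(c_1^*,c_2^*,\beta)$. Since $\Pr(\omega_g)\le\pi_g$, the value $w^\beta$ is heavy. The roll $(\omega_1,\omega_2(c_2^*),w^\beta)$ is at least as likely, so it passes all checks. The first leader still announces $z_\beta=1$, and hence so does the second. Thus $z_\beta(w^\beta)=1$.

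*Second, on heavy $w$, an input bit $v(w)$ depends only on the data dice common to its responsible witnesses.* Take one such witness in the first group, and reset each data die that it does not see to a fixed most likely face. This preserves heaviness and the witness's view, so it preserves $v(w)$. Doing this for each responsible witness resets all data dice except the common ones. Consequently, a code bit depends only on its own die, $\chi$ only on the dice of $\alpha$, and $\chi'$ only on those of $\alpha'$.

For codes $\alpha,\alpha'$, define $w[\alpha,\alpha']$ by giving each data die its face in $w^0$ or $w^1$, according to the corresponding bit. Its probability has the form $p(\alpha)p'(\alpha')$. If $\bar\alpha$ is the complement of $\alpha$, independence gives $p(\alpha)p(\bar\alpha)=p(0\cdots0)\,p(1\cdots1)$, and likewise for $p'$. For each vertex $u$, let $\alpha(u)$ be a code of $u$ maximising $p$, and let $\alpha'(u)$ be one maximising $p'$. For all vertices $u,u'$,
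$$\Pr\bigl(w[\alpha(u),\alpha'(u')]\bigr)\ge\sqrt{\Pr(w^0)\Pr(w^1)},$$
so this value of the data dice is heavy. By the two properties, its code bits are $\alpha(u),\alpha'(u')$, its colour $\chi$ depends only on $u$, and its colour $\chi'$ depends only on $u'$. Since $\mathsf{valid}=1$, taking $u=u'$ shows that the two colourings coincide. Taking adjacent vertices shows that they are proper. This completes the proof of Theorem 2. ∎

## 5 Individually Randomised ATL\*

Qualitative IRATL [5, 6] has coalition operators for sure, almost-sure and limit-sure winning, with individual or shared randomisation. We write IRATL\* for its extension in which these operators apply to arbitrary LTL formulas over state subformulas.

**Theorem 3.** *Model checking qualitative IRATL\* is 2EXPTIME-complete.*

*Proof.* Hardness is inherited from ATL\* [1]. For the upper bound, we evaluate state subformulas from the inside out. A path formula $\psi$ translates to a deterministic parity automaton with $2^{2^{O(|\psi|)}}$ states and $c=2^{O(|\psi|)}$ priorities [18]. We take its product with the game, and let $n$ be the number of product states. The automaton state is a function of the history, so the product preserves winning. Sure winning is then a turn-based parity game, and shared randomisation is the case of a team of one.

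For the almost-sure and limit-sure modes, let $\mathcal K(V)$ have one member, the set of states of largest priority in $V$. We run the proof of Lemma 3.4 as an algorithm. Case 1 performs at most $n$ tests and one call with fewer priorities. Case 2 performs Case 1 once and then continues on a smaller remainder. The number of tests thus satisfies $T(c)\le n(n+T(c-1))$, which gives $T(c)=n^{O(c)}$. At most $n+1$ runs construct a chain as in Proposition 3.7 whose last set $Z$ satisfies $\mathsf T\vdash_Z(Z,\mathsf O)$. The winning states are exactly those outside $Z$.

A product state has at most $|S|$ successors. The number of patterns of a test is therefore exponential in the size of the original game, and we can enumerate them. The total time is doubly exponential. ∎

## 6 Conclusions

Passing from reachability to parity or Rabin objectives does not increase the complexity of qualitative winning for teams. Streett objectives raise it to the second level of the polynomial hierarchy. Neither bound changes under a fixed sharing structure, unless some source is common to the whole team. These results settle the qualitative complexity questions for the objectives and the sharing structures proposed in [6].

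We have kept the conventions of [6]: transition tables are explicit, and strategies depend on the history of states. Our results do not cover players who remember earlier private rolls, or correlation established before the play. We also leave open the complexity of quantitative thresholds for ω-regular team games.
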